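\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{A Short Proof of Solvability for the Lagrangian Phase Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\partial}
\newcommand{\ub}{\underline{u}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins--Picard--Wu that the Dirichlet problem for the Lagrangian phase operator with supercritical phase, on a bounded domain in $\R^n$ or $\C^n$, is solvable whenever it has a subsolution. The real and complex cases are proved together, and all the second order estimates come from one globally defined barrier.
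\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{eq:Dir}
\begin{aligned}
F(Hu):=\sum_{j=1}^n\arctan\lambda_j&=h(x) &&\text{in }\Omega,\\
u&=\phi &&\text{on }\p\Omega.
\end{aligned}
\end{equation}
Here $\Omega$ is a bounded domain in $\R^n$ or $\C^n$, $Hu$ is accordingly the real or the complex Hessian of $u$, and $\lambda_1,\dots,\lambda_n$ are its eigenvalues. The classical theory of Caffarelli--Nirenberg--Spruck \cite{CNS} requires a concave operator, and $F$ is not concave. However, Yuan \cite{Y} showed that its level sets are convex when $|h|\geq (n-2)\frac{\pi}{2}$. For smaller phases there are singular solutions \cite{NV,WY}. We work in the supercritical range $h>(n-2)\frac\pi2$.

The theory of \cite{CNS} also places curvature conditions on $\p\Omega$. By work of Guan--Spruck \cite{GS} and Guan \cite{G1,G2}, and of Li \cite{Li} in $\C^n$, these can be traded for a subsolution. Collins--Picard--Wu \cite{CPW} found that $-e^{-AF}$ is concave where $F\geq(n-2)\frac\pi2+\delta$, if $A$ is large, and used this to obtain the two theorems which we reprove here.

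\begin{thm}[\cite{CPW}]\label{thm:real}
Suppose that $\Omega\subset\R^n$ is a bounded $C^4$ domain, that $\phi\in C^4(\p\Omega)$, and that $h\in C^2(\Ob)$ satisfies $(n-2)\frac\pi2+\delta\leq h<n\frac\pi2$ for some $\delta>0$. Suppose also that some $\ub\in C^4(\Ob)$ satisfies
\begin{equation}\label{eq:sub}
F(H\ub)\geq h\ \text{ in }\Omega,\qquad \ub=\phi\ \text{ on }\p\Omega,
\end{equation}
where $H=D^2$. Then for each $\alpha\in(0,1)$ problem \eqref{eq:Dir} has exactly one solution $u\in C^{3,\alpha}(\Ob)$. It belongs to $C^\infty(\Ob)$ when all the data are smooth.
\end{thm}

\begin{thm}[\cite{CPW}]\label{thm:complex}
Theorem~\ref{thm:real} remains true for $\Omega\subset\C^n$, with $H$ the complex Hessian in both \eqref{eq:Dir} and \eqref{eq:sub}.
\end{thm}

A solution is itself a subsolution, so for smooth data \eqref{eq:sub} is also necessary. Replacing $u$ by $-u$ gives the corresponding results for $h<-(n-2)\frac\pi2$.

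Both equations come from geometry. For constant $h$, the real equation says that the graph of $Du$ is special Lagrangian in the sense of Harvey--Lawson \cite{HL}. The complex equation is the local form of its mirror, the deformed Hermitian--Yang--Mills equation \cite{LYZ,CJY}.

Several later works treat related problems. On convex domains in $\R^n$, Bhattacharya \cite{B} allows continuous boundary data, and Lu \cite{Lu} and Lei--Li \cite{LL} reach the critical phase. Dinew--Do--T\^o \cite{DDT} construct viscosity solutions. Closest in method is the work of Pidaparthy--Rubinstein \cite{PR}. They prove $C^2$ estimates for convex equations invariant under a group acting transitively on the sphere, which covers the real and complex settings at once. Their equations do not depend on $x$, which for \eqref{eq:Dir} means that $h$ is constant.

The difficulty in both theorems is to bound $D^2u$ on $\p\Omega$. Our argument shortens this estimate in three ways.

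First, we use a single barrier, defined on all of $\Omega$. Solving one linear equation makes $\ub$ a strict subsolution without changing its boundary values. Its difference with $u$ then absorbs every error term, because the linearized operator has bounded coefficients. Making a subsolution strict is a standard device (see \cite[Remark 2.2]{JTY}), and strict subsolutions also provide barriers in \cite{B,PR}. Here it removes the need for the Guan--Sz\'ekelyhidi dichotomy \cite{G2,Sz}, for local barriers on half-balls, and for an interior gradient estimate.

Second, we differentiate the equation only along rigid motions which preserve $F$. In $\R^n$ this is the method of \cite{CNS}. It works equally well in $\C^n$ because the unitary group is transitive on the sphere, a principle due to \cite{PR}; see also \cite[Lemma 2.1]{GMYZ}. The separate complex argument of \cite{Li,CPW}, with its quadratic gradient term, is then unnecessary.

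Third, the double normal estimate becomes an application of Taylor's formula. Following Trudinger \cite{Tr}, we work at the minimum of a certain function on $\p\Omega$. We observe that this function has the form $\gamma(x,s(x))$, where $\gamma$ is a $C^2$ function determined by the data and $s=(u-\ub)_\nu$. The mixed estimate says that $s$ is Lipschitz. Expanding $\gamma$ therefore produces a quadratic polynomial touching $s$ from above, and the lemma which gave the mixed estimate applies again. Together with a Schur complement identity, this replaces the moving frames, the Schur--Horn theorem, the eigenvalue asymptotics and the auxiliary test function of \cite{CPW}.

In \S\ref{sec:angle} we prove two lemmas about matrices, and in \S\ref{sec:Dir} we prove both theorems. Nothing from \cite{CPW} is used. The only elliptic theory we quote is the maximum principle, linear Schauder theory \cite[Chapters 3 and 6]{GT}, and the Evans--Krylov estimate stated in \S\ref{sec:solve}.

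\section{The Complementary Angle and Its Concavity}\label{sec:angle}

Let $\K$ be $\R$ or $\C$, and let $\Herm(n)$ be the space of self-adjoint $n\times n$ matrices over $\K$. For $A\in\Herm(n)$ with eigenvalues $\lambda_j$, put
\[
\theta(A)=n\frac\pi2-F(A)=\sum_j\arccot\lambda_j,\qquad \arccot\lambda=\arg(\lambda+i)\in(0,\pi).
\]
This is a continuous branch of $\arg\det(A+iI)$, so it is smooth. Differentiating $\log\det$, we find that the derivatives of $\theta(A+tE)$ at $t=0$ are
\begin{equation}\label{eq:der}
\dot\theta=-\tr\big((I+A^2)^{-1}E\big),\qquad
\ddot\theta=\sum_{j,k}\frac{(\lambda_j+\lambda_k)\,|E_{jk}|^2}{(1+\lambda_j^2)(1+\lambda_k^2)},
\end{equation}
the second formula being written in a basis which diagonalizes $A$. The following lemma is due to Yuan \cite{Y}, Takahashi \cite{Ta} and Chen \cite{Ch}. We include a proof.

\begin{lem}\label{lem:concave}
The set $\Gamma=\{A:\theta(A)<\pi\}$ is convex, and $\cot\theta$ is concave on it. Hence, for $A,B\in\Gamma$,
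\begin{equation}\label{eq:tangent}
\tr\big((I+A^2)^{-1}(B-A)\big)\geq\sin^2\theta(A)\,\big(\cot\theta(B)-\cot\theta(A)\big).
\end{equation}
If $\theta(B)\leq\theta(A)$, the right-hand side is at least $\sin^2\theta(A)\,(\theta(A)-\theta(B))$.
\end{lem}

\begin{proof}
Let $a$ and $b$ be the cotangents of two positive angles whose sum is less than $\pi$. Then $a+b>0$, the cotangent of the sum is $\frac{ab-1}{a+b}$, and for real $y,z$,
\[
ay^2+bz^2-\frac{ab-1}{a+b}(y+z)^2=\frac{(ay-bz)^2+(y+z)^2}{a+b}\geq0.
\]
Now let $A\in\Gamma$. The terms with $j\neq k$ in \eqref{eq:der} are then nonnegative. Put $y_j=E_{jj}/(1+\lambda_j^2)$ and apply the last inequality $n-1$ times to get
\[
\ddot\theta\geq2\sum_j\lambda_jy_j^2\geq2\cot\theta\,\Big(\sum_jy_j\Big)^2=2\cot\theta\;\dot\theta^2.
\]
This says that $\cot\theta$ is concave along every segment contained in $\Gamma$.

For convexity, take $A_0,A_1\in\Gamma$ and $\sigma=\max\{\theta(A_0),\theta(A_1)\}$. For $r\geq0$, let $\mu(r)$ be the maximum of $\theta$ on the segment from $A_0+rI$ to $A_1+rI$. If $\mu(r)<\pi$, then by concavity the maximum is attained at an endpoint, so $\mu(r)\leq\sigma$. Thus the continuous function $\mu$ omits the interval $(\sigma,\pi)$. As it tends to $0$ at infinity, $\mu(0)\leq\sigma$.

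Inequality \eqref{eq:tangent} says that $\cot\theta$ lies below its tangent plane at $A$. The last assertion holds because $\cot'\leq-1$.
\end{proof}

The second lemma compares the angle of a matrix with that of a principal block. Identities of this kind appear in \cite[Lemma 3.6]{RS} and \cite{Ch}.

\begin{lem}\label{lem:schur}
Let $A=\begin{pmatrix}A'&b\\ b^*&a\end{pmatrix}\in\Herm(n)$ with $a\in\R$. Then $0<\theta(A)-\theta(A')<\pi$, and
\[
\cot\big(\theta(A)-\theta(A')\big)=\frac{a+\Re z}{\Im z}
\]
for some $z\in\C$ with $\Im z\geq1$ and $|z|\leq1+|b|^2$. (If $n=1$, we set $\theta(A')=0$.)
\end{lem}

\begin{proof}
Put $z=i-b^*(A'+iI)^{-1}b$. Diagonalizing $A'$ gives the two bounds on $z$. Since $\det(A+iI)=(a+z)\det(A'+iI)$, the function $\theta(A)-\theta(A')-\arg(a+z)$, with $\arg(a+z)\in(0,\pi)$, takes values in $2\pi\mathbb Z$. It is continuous in $b$ and vanishes at $b=0$, so it is zero.
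\end{proof}

\section{The Real and Complex Dirichlet Problems}\label{sec:Dir}

We identify $\K^n$ with $\R^N$, with inner product $\langle\xi,\eta\rangle=\Re(\eta^*\xi)$, and $D$ denotes real derivatives. For $M\in\Sym(N)$ define $\widehat M\in\Herm(n)$ by $\widehat M=M$ if $\K=\R$, and by
\[
\xi^*\widehat M\xi=\tfrac14\big(M(\xi,\xi)+M(i\xi,i\xi)\big)\qquad\text{if }\K=\C.
\]
In both cases we may take $Hu=\widehat{D^2u}$; for $\K=\C$ this is the transpose of $(u_{j\bar k})$. The linear map $M\mapsto\widehat M$ preserves nonnegativity, and $\tr\widehat M=\kappa\tr M$ with $\kappa=1$ or $\frac14$. So $f\mapsto\tr(Q\,Hf)$ is a real elliptic operator whenever $Q>0$, with ellipticity constants controlled by the eigenvalues of $Q$.

Let $u\in C^3(\Ob)$ solve \eqref{eq:Dir}. We write $C$ and $c$ for \emph{universal} positive constants, that is, constants depending only on $n$, $\Omega$, $\delta$ and upper bounds for $\|\ub\|_{C^4(\Ob)}$ and $\|h\|_{C^2(\Ob)}$. With $\Theta=n\frac\pi2-h$, the hypotheses read
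\begin{equation}\label{eq:range}
c\leq\theta(H\ub)\leq\theta(Hu)=\Theta\leq\pi-\delta.
\end{equation}
In particular $\sin\Theta\geq c$. Also $\arccot\lambda_j\leq\pi-\delta$ for each $j$, so
\begin{equation}\label{eq:lower}
Hu\geq-CI.
\end{equation}
Put $w=u-\ub$, and denote the linearizations of $F$ at $u$ and at $\ub$ by
\[
Lf=\tr\big((I+(Hu)^2)^{-1}Hf\big),\qquad \underline Lf=\tr\big((I+(H\ub)^2)^{-1}Hf\big).
\]
The operator $L$ obeys the maximum principle, and $|Lf|\leq C|D^2f|$. The operator $\underline L$ has universal ellipticity constants and universally $C^2$ coefficients.

\subsection{The Barrier from the Subsolution}
Let $\zeta$ solve
\[
\underline L\zeta=-1\ \text{ in }\Omega,\qquad\zeta=0\ \text{ on }\p\Omega.
\]
By Schauder theory \cite[Theorems 6.6 and 6.14]{GT}, $\zeta$ exists and $\|\zeta\|_{C^2(\Ob)}\leq C$. By the maximum principle, $\zeta\geq0$.

\begin{lem}\label{lem:barrier}
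For a universal $\epsilon>0$, the function $v=w+\epsilon\zeta$ satisfies $Lv\leq-c$ in $\Omega$.
\end{lem}

\begin{proof}
By \eqref{eq:der}, for a small universal $\epsilon$ we have
\[
\theta\big(H(\ub-\epsilon\zeta)\big)\leq\theta(H\ub)-\epsilon+C\epsilon^2\leq\Theta-\tfrac\epsilon2.
\]
Lemma~\ref{lem:concave} with $A=Hu$ and $B=H(\ub-\epsilon\zeta)$ gives $-Lv\geq\frac\epsilon2\sin^2\Theta$.
\end{proof}

\subsection{Zeroth Order and Boundary Gradient Estimates}

\begin{lem}\label{lem:c0}
We have $0\leq w\leq C\zeta$ in $\Omega$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:concave} with $A=Hu$ and $B=H\ub$ gives $Lw\leq0$, while \eqref{eq:lower} gives $\underline Lw\geq-C=\underline L(C\zeta)$. Both $w$ and $\zeta$ vanish on $\p\Omega$, so the maximum principle gives both inequalities.
\end{proof}

Let $\nu$ be the inner unit normal, and put $s=w_\nu$ on $\p\Omega$. The lemma shows that $|u|\leq C$ and $0\leq v\leq C$ in $\Omega$, and that on $\p\Omega$
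\begin{equation}\label{eq:s}
Dw=s\nu,\qquad0\leq s\leq C,\qquad v=0,\qquad v_\nu\leq C.
\end{equation}

\subsection{Second Order Estimates}
We first reduce the problem to the boundary.

\begin{prop}\label{prop:interior}
We have $\max_{\Ob}|D^2u|\leq C(1+\max_{\p\Omega}|D^2u|)$.
\end{prop}

\begin{proof}
Fix a unit vector $e$. On $\Omega_t=\{x\in\Omega:\operatorname{dist}(x,\p\Omega)>t\}$ write
\[
f^t(x)=t^{-2}\big(f(x+te)+f(x-te)-2f(x)\big).
\]
Adding the inequalities \eqref{eq:tangent} for $A=Hu(x)$ and $B=Hu(x\pm te)$ gives
\[
Lu^t\geq\sin^2\Theta\,(\cot\Theta)^t\geq-C.
\]
By Lemma~\ref{lem:barrier}, $u^t-Cv$ attains its maximum on $\p\Omega_t$ for a large universal $C$. Letting $t\to0$, we get $u_{ee}\leq C+\max_{\p\Omega}|D^2u|$. Since $\Delta u\geq-C$ by \eqref{eq:lower}, this upper bound on $D^2u$ also gives a lower bound.
\end{proof}

The mixed and double normal estimates both come from the next lemma.

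\begin{lem}\label{lem:touch}
Let $x_0\in\p\Omega$ and $X(x)=\xi+S(x-x_0)$, where $\xi\in\K^n$ and $S$ is a matrix over $\K$ with $S^*=-S$. Let $q$ be a real quadratic polynomial such that
\[
s\,\langle X,\nu\rangle\leq q\ \text{ on }\p\Omega,\quad\text{with equality at }x_0.
\]
If $|\xi|$, $|S|$ and $\|q\|_{C^2(\Ob)}$ are universally bounded, then $D^2w(\xi,\nu)\leq C$ at $x_0$.
\end{lem}

\begin{proof}
The flow $g_t$ of $X$ consists of affine maps with orthogonal or unitary linear part. Hence $F(H(u\circ g_t))=h\circ g_t$, and differentiating at $t=0$ gives $L(Xu)=Xh$. It follows that $|L(Xw-q)|\leq C$. By Lemma~\ref{lem:barrier}, the function
\[
f=Xw-q-Cv
\]
satisfies $Lf\geq0$ for a large universal $C$. On $\p\Omega$ we have $f=s\langle X,\nu\rangle-q\leq0$, with equality at $x_0$. So $f$ attains its maximum over $\Ob$ at $x_0$, and $f_\nu(x_0)\leq0$. By \eqref{eq:s}, this gives $(Xw)_\nu(x_0)\leq C$. Finally, at $x_0$,
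\[
(Xw)_\nu=D^2w(\xi,\nu)+s\langle S\nu,\nu\rangle=D^2w(\xi,\nu).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:boundary}
We have $\max_{\p\Omega}|D^2u|\leq C$.
\end{prop}

\begin{proof}
Fix $\rho\in C^4_c(\R^N)$ which agrees near $\p\Omega$ with the signed distance to $\p\Omega$, positive inside, and extend $\nu$ as $D\rho$. Since $|D\rho|=1$ near $\p\Omega$, we have $D^2\rho\,\nu=0$ there. Extend $\ub$ and $h$ to $\R^N$ with universally bounded $C^4$ and $C^2$ norms, respectively.

\medskip
\noindent\emph{Double tangential derivatives.}
Differentiating $Dw=s\nu$ along $\p\Omega$ gives, for tangent vectors $\xi$ and $\xi'$,
\begin{equation}\label{eq:tang}
D^2w(\xi,\xi')=s\,D^2\rho(\xi,\xi'),\qquad D^2w(\xi,\nu)=\p_\xi s.
\end{equation}
The first identity and \eqref{eq:s} bound the double tangential derivatives.

\medskip
\noindent\emph{Mixed derivatives.}
Let $\xi$ be a unit tangent vector at $x_0\in\p\Omega$, and put $\nu_0=\nu(x_0)$ and $\eta=D^2\rho(x_0)\xi$. Then $\Re(\nu_0^*\eta)=\langle\eta,\nu_0\rangle=0$, so the matrix
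\[
S=\eta\nu_0^*-\nu_0\eta^*-(\nu_0^*\eta)\,\nu_0\nu_0^*
\]
satisfies $S^*=-S$ and $S\nu_0=\eta$. Let $X=\xi+S(x-x_0)$. The function $\langle X,\nu\rangle$ vanishes at $x_0$, and its gradient there is $\eta-S\nu_0=0$. Hence $|s\langle X,\nu\rangle|\leq C|x-x_0|^2$ on $\p\Omega$. Lemma~\ref{lem:touch}, applied to $\pm X$, gives $|D^2w(\xi,\nu)|\leq C$ at $x_0$.

By \eqref{eq:tang}, the bounded function $s$ thus has bounded gradient along $\p\Omega$, so
\begin{equation}\label{eq:lip}
|s(x)-s(y)|\leq C|x-y|\qquad\text{for }x,y\in\p\Omega.
\end{equation}
We have also shown that $D^2u=u_{\nu\nu}\,\nu\otimes\nu+O(1)$ on $\p\Omega$, where $O(1)$ is universally bounded. Therefore
\begin{equation}\label{eq:block}
Hu=\kappa\,u_{\nu\nu}\,\nu\nu^*+O(1).
\end{equation}
In view of \eqref{eq:lower}, it remains to bound $u_{\nu\nu}$ from above.

\medskip
\noindent\emph{The double normal derivative.}
At $x\in\p\Omega$, let $A'$ denote the restriction of a form $A\in\Herm(n)$ to $\{\xi\in\K^n:\nu^*\xi=0\}$, which is the real or the complex tangent space. Define
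\[
P(x,t)=(H\ub+tH\rho)',\qquad\gamma(x,t)=\Theta(x)-\theta(P(x,t)).
\]
With $\Pi=I-\nu\nu^*$ we can write
\[
\gamma(x,t)=\Theta+\tfrac\pi2-\theta\big(\Pi(H\ub+tH\rho)\Pi\big).
\]
This formula extends $\gamma$ to $\R^N\times\R$, with universal $C^2$ bounds for $|t|\leq C$.

By \eqref{eq:tang} we have $(Hu)'=P(x,s(x))$, so $\gamma(x,s(x))=\theta(Hu)-\theta((Hu)')$. By Lemma~\ref{lem:schur} and \eqref{eq:block}, this lies in $(0,\pi)$, and at each boundary point
\begin{equation}\label{eq:gap}
\cot\gamma(x,s(x))=\frac{\kappa\,u_{\nu\nu}+O(1)}{\Im z},\qquad1\leq\Im z\leq C.
\end{equation}
It therefore suffices to bound from below the number
\[
m=\min_{x\in\p\Omega}\gamma(x,s(x)).
\]
Let the minimum be attained at $x_0$, and put $s_0=s(x_0)$. Lemma~\ref{lem:schur}, applied now to $H\ub$, gives a universal $c_0>0$ with
\[
\gamma(x_0,0)\geq\theta(H\ub)-\theta((H\ub)')\geq2c_0.
\]
If $m\geq c_0$ we are done, so assume that $m<c_0$. (This cannot happen if $n=1$, as $\gamma$ is then independent of $t$.)

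Put $A=P(x_0,s_0)$ and $B=P(x_0,0)$. Then $\theta(A)-\theta(B)=\gamma(x_0,0)-m\geq c_0$, and so $c_0\leq\theta(A)=\Theta(x_0)-m\leq\pi-\delta$. By \eqref{eq:der} and Lemma~\ref{lem:concave} in dimension $n-1$,
\[
-s_0\,\gamma_t(x_0,s_0)=\tr\big((I+A^2)^{-1}(B-A)\big)\geq c.
\]
Since $0\leq s_0\leq C$, it follows that $\gamma_t(x_0,s_0)\leq-c$. On the other hand, Taylor's formula and \eqref{eq:lip} give, for all $x\in\p\Omega$,
\[
0\leq\gamma(x,s(x))-\gamma(x_0,s_0)\leq\langle D_x\gamma,x-x_0\rangle+\gamma_t\,(s(x)-s_0)+C|x-x_0|^2,
\]
with the derivatives evaluated at $(x_0,s_0)$. Dividing by $|\gamma_t|$, we obtain a vector $p$ with $|p|\leq C$ such that
\[
s(x)\leq q(x):=s_0+\langle p,x-x_0\rangle+C|x-x_0|^2\qquad\text{on }\p\Omega.
\]
Take for $X$ the constant field $\nu(x_0)$. Since $s\geq0$, we have $s\langle X,\nu\rangle\leq s\leq q$ on $\p\Omega$, with equality at $x_0$. Lemma~\ref{lem:touch} gives $u_{\nu\nu}(x_0)\leq C$. By \eqref{eq:gap} at $x_0$ we get $m\geq c$, and then \eqref{eq:gap} gives $u_{\nu\nu}\leq C$ on all of $\p\Omega$.
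\end{proof}

\subsection{Higher Order Estimates and Existence}\label{sec:solve}
The two propositions bound $D^2u$ on $\Ob$. With Lemma~\ref{lem:c0} and \eqref{eq:s}, this gives $\|u\|_{C^2(\Ob)}\leq C$. The rest is standard, and rests on the global Evans--Krylov estimate.

\begin{thm}[Evans \cite{E}, Krylov \cite{K}, Safonov \cite{Sa}]\label{thm:EK}
Let $\Omega\subset\R^N$ be a bounded $C^3$ domain, and let $G:\Sym(N)\to\R$ be concave and uniformly elliptic. If $u\in C^3(\Ob)$ satisfies $G(D^2u)=f\in C^1(\Ob)$, then
\[
\|u\|_{C^{2,\beta}(\Ob)}\leq C_1\big(\|u\|_{C^0(\Ob)}+\|u|_{\p\Omega}\|_{C^3(\p\Omega)}+\|f\|_{C^1(\Ob)}+|G(0)|\big),
\]
where $\beta\in(0,1)$ and $C_1$ depend only on $\Omega$ and the ellipticity constants.
\end{thm}

The values of $Hu$ lie in a compact set $\mathcal A=\{|A|\leq C,\ \theta(A)\leq\pi-\delta\}\subset\Gamma$. In the spirit of \cite{W}, we replace $\cot\theta$ by the envelope of its tangent planes over $\mathcal A$:
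\[
G(M)=\min_{A\in\mathcal A}\left\{\cot\theta(A)+\frac{\tr\big((I+A^2)^{-1}(\widehat M-A)\big)}{\sin^2\theta(A)}\right\}.
\]
This operator is concave and uniformly elliptic on $\Sym(N)$, with universal constants, and $G(D^2u)=\cot\Theta$ by \eqref{eq:tangent}. Theorem~\ref{thm:EK} therefore gives $\|u\|_{C^{2,\beta}(\Ob)}\leq C$.

Now fix $\alpha\in(0,1)$ and suppose that $u\in C^{3,\alpha}(\Ob)$. We may take $\beta\leq\alpha$. Flatten the boundary locally by a $C^4$ change of variables and differentiate \eqref{eq:Dir}. The first derivatives of $w$ solve uniformly elliptic linear equations with coefficients and right-hand sides bounded in $C^\beta$, and the tangential ones vanish on the boundary. Schauder estimates bound all first derivatives in $C^{2,\beta}$ in the interior, and the tangential ones up to the boundary. The equation then controls the remaining pure normal third derivative. Thus $u$ is bounded in $C^{3,\beta}(\Ob)$, and repeating the argument with $\alpha$ in place of $\beta$ gives
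\begin{equation}\label{eq:final}
\|u\|_{C^{3,\alpha}(\Ob)}\leq C_\alpha,
\end{equation}
where $C_\alpha$ depends only on $\alpha$ and universal quantities.

\begin{proof}[Proof of Theorems~\ref{thm:real} and~\ref{thm:complex}]
Put $h_t=th+(1-t)F(H\ub)$. Let $J$ be the set of $t\in[0,1]$ for which \eqref{eq:Dir} with right-hand side $h_t$ has a solution in $C^{3,\alpha}(\Ob)$. It contains $0$, with solution $\ub$.

At any solution, $L$ has $C^{1,\alpha}$ coefficients and no zeroth order term. So it is an isomorphism from $\{f\in C^{3,\alpha}(\Ob):f|_{\p\Omega}=0\}$ onto $C^{1,\alpha}(\Ob)$, by \cite[Theorems 6.14 and 6.19]{GT}. The implicit function theorem shows that $J$ is open.

The functions $h_t$ are uniformly bounded in $C^2(\Ob)$ and satisfy $h\leq h_t\leq F(H\ub)$. So \eqref{eq:final} holds uniformly in $t$, and $J$ is closed by the Arzel\`a--Ascoli theorem. Hence $1\in J$.

The difference of two solutions $u_0,u_1\in C^2(\Ob)$ vanishes on $\p\Omega$ and satisfies
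\[
\tr\big(Q\,H(u_1-u_0)\big)=0,\qquad Q=\int_0^1\big(I+((1-t)Hu_0+tHu_1)^2\big)^{-1}dt>0.
\]
By the maximum principle $u_0=u_1$. In particular the solution does not depend on $\alpha$. If the data are smooth, iterating Schauder regularity for the differentiated equation gives $u\in C^\infty(\Ob)$.
\end{proof}

\end{document}
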